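# Completeness for the Star Fragment of Every Algebraic Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmid, Różowski, Silva, and Rot associate a calculus of star expressions with an algebraic theory of branching, and leave open how to axiomatise it. We give one axiomatisation that is sound and complete for every finitary algebraic theory with a deadlock constant. It consists of Milner's axioms, stated for a star of arbitrary arity, and a rule that cancels a fresh action. Its fixed-point rule has a single unknown. We also give a condition on the theory under which the cancellation rule is unnecessary, and another under which the original unary star suffices. The proof rests on a splitting lemma: a system of equations that can be organised into a loop is the union of two smaller such systems.

## 1 Introduction

Milner [9] interpreted regular expressions as processes, adapted Salomaa's axioms [11] to bisimilarity, and asked whether the resulting system is complete. The difficulty is that a finite system of recursive equations need not have a solution among regular expressions, so the usual elimination of unknowns is unavailable. Grabmayer [5] answered the question almost forty years later through a detailed analysis of labelled transition graphs.

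The same difficulty arises for other kinds of branching. Conditional branching gives guarded Kleene algebra with tests (GKAT) [13], whose original completeness theorem assumes uniqueness of solutions for systems of every size. Probabilistic branching gives further examples [10].

Schmid, Różowski, Silva, and Rot [12] recognised these calculi as the *star fragments* of a family parametrised by an algebraic theory $\mathsf E$. They proposed an axiomatisation $\mathsf E^*$ and asked whether it is complete for skew-associative theories. They had no candidate for theories such as convex semilattices, which combine nondeterminism and probability. Kappé and Schmid [7] later proved a general completeness theorem, but it excludes the expression $1$ and assumes that the theory is malleable and admits a support.

We prove a completeness theorem that includes $1$ and makes none of these assumptions. It applies equally to convex semilattices, lists, alternation, finite mutable state, and weights in any semiring. We make two changes to the proposal of [12]. First, a star may iterate any term of the theory, and so may have several bodies and several exits. Second, an equation $e=f$ may be inferred from $e\,a0=f\,a0$ when the action $a$ is fresh.

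The contributions are as follows.

- We define star expressions for an arbitrary algebraic theory (Section 2) and give a uniform, sound axiomatisation of behavioural equivalence (Section 3).
- We prove that the axiomatisation is complete for every theory (Theorem 3.2). The proof identifies a class of systems of equations that includes the behaviours of all expressions (Section 4), and solves these systems by splitting them in two (Section 5).
- We give sufficient conditions for undoing each of the two changes (Section 6). When both conditions hold, $\mathsf E^*$ itself is complete.

We do not decide whether the extra rule can be dropped for all skew-associative theories. Sections 7 and 8 discuss related work and further questions. Proofs not given in the text are in the appendices.

## 2 Star Expressions over an Algebraic Theory

**Algebraic Theories.** Fix a signature $S$ of operations of finite arity, containing a constant $0$, and a set $\mathsf E$ of equations. Write $MX$ for the free $(S,\mathsf E)$-algebra on a set $X$. If $X\subseteq Y$, the map $MX\to MY$ has a left inverse, which sends the extra variables to $0$. Thus $M$ preserves injections, and we regard $MX$ as a subset of $MY$.

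For $p\in MN$ and a map $\varphi$ from $N$ to an $(S,\mathsf E)$-algebra, $p[\varphi]$ is the value of $p$ under $\varphi$. For $k\in MN$ and $X\subseteq N$, we write $\langle k,X\rangle$ for the subalgebra of $MN$ generated by $k$ and $X$.

**Example 2.1.** The algebra $MX$ consists of:

- finite subsets of $X$, for semilattices with bottom;
- finite multisets, for commutative monoids;
- finite lists, for monoids;
- finitely supported subprobability distributions, for pointed convex algebras;
- functions $\mathtt{At}\to 1+X$, for the guarded semilattices that underlie GKAT, where $\mathtt{At}$ is a finite set of atomic tests.

**Syntax.** Fix an infinite set $A$ of actions. The set $\mathtt{Exp}$ of *star expressions* is generated by

$$e,f ::= 1 \mid a \mid \sigma(e_1,\dots,e_n)\mid ef \mid t^*(e_1,\dots,e_r;\,f_1,\dots,f_m),$$

where $a\in A$, $\sigma\in S$, and $t(x_1,\dots,x_r,y_1,\dots,y_m)$ is an $S$-term, with $r,m\ge0$.

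The last expression is a *loop*, with *bodies* $e_i$ and *exits* $f_j$. It branches according to $t$. After a body it starts again, and after an exit it terminates. Kleene's binary star is the case $t=x+y$.

When $S$ consists of constants and binary operations, the star fragment of [12] is the sublanguage whose loops have the form $e^{(\sigma)}:=\sigma^*(e;1)$. We call it the *unary fragment*.

**Small-step Semantics.** For $p,q\in M(\{\checkmark\}+A\times\mathtt{Exp})$, let $p\triangleleft(q,f)$ be the result of substituting $q$ for $\checkmark$ and $(a,ef)$ for each $(a,e)$ in $p$. Define $\ell:\mathtt{Exp}\to M(\{\checkmark\}+A\times\mathtt{Exp})$ by

$$\ell(1)=\checkmark,\qquad \ell(a)=(a,1),\qquad \ell(\sigma(\vec e))=\sigma(\ell(\vec e)),\qquad \ell(ef)=\ell(e)\triangleleft(\ell(f),f),$$

and, for $L=t^*(\vec e;\vec f)$,

$$\ell(L)=t\big(\ell(e_1)\triangleleft(0,L),\dots,\ell(e_r)\triangleleft(0,L),\ \ell(f_1),\dots,\ell(f_m)\big).$$

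A body that terminates without acting is therefore treated as deadlock. On the unary fragment, this is the semantics of [12].

Call an equivalence relation $R$ on expressions *compatible* if, whenever $e\mathrel Rf$, the elements $\ell(e)$ and $\ell(f)$ become equal after expressions are replaced by their $R$-classes. Compatible equivalences are the kernels of coalgebra homomorphisms [2]. The largest one is *behavioural equivalence*, written $\sim$. It is the kernel of the map into the final coalgebra.

## 3 An Axiomatisation of Behavioural Equivalence

Let $\equiv$ be the least congruence on $\mathtt{Exp}$ that contains all instances of $\mathsf E$ and satisfies (M1)–(M4) below.

**(M1)** $\quad 1e=e=e1,\qquad e(fg)=(ef)g,\qquad \sigma(e_1,\dots,e_n)f=\sigma(e_1f,\dots,e_nf)$.

The last equation includes the case $n=0$, so that $0f=0$.

**(M2)** $\quad t^*\big(s_1(1,\vec g),\dots,s_r(1,\vec g);\vec f\big)=(t')^*(\vec g;\vec f)$,

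where the $s_i$ are $S$-terms and $t'(\vec x,\vec y)=t(s_1(0,\vec x),\dots,s_r(0,\vec x),\vec y)$.

**(M3)** $\quad L=t(a_1e_1L,\dots,a_re_rL,\vec f)$, where $L=t^*(a_1e_1,\dots,a_re_r;\vec f)$.

**(M4)** $\quad$ From $g=t(a_1e_1g,\dots,a_re_rg,\vec f)$, infer $g=t^*(a_1e_1,\dots,a_re_r;\vec f)$.

These are Milner's principles. Axiom (M2) removes unguarded termination from the bodies, (M3) unfolds a loop, and (M4) says that a loop is the only solution of its equation. Write $\equiv_{\mathsf F}$ for derivability with one further rule.

**(F)** $\quad$ From $e\,a0=f\,a0$, infer $e=f$, provided that $a$ occurs in neither $e$ nor $f$.

**Soundness.** Rule (F) is sound because a fresh action marks exactly the points at which an expression terminates.

**Theorem 3.1 (Soundness).** *The relation $\sim$ is a congruence that satisfies $\mathsf E$, (M1)–(M4), and (F). In particular, $e\equiv_{\mathsf F}f$ implies $e\sim f$.*

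**Completeness.** Our main result is the converse.

**Theorem 3.2 (Completeness).** *Let $(S,\mathsf E)$ be any algebraic theory as in Section 2. If $e\sim f$, then $e\,g0\equiv f\,g0$ for every expression $g$. Consequently,*

$$e\sim f\iff e\equiv_{\mathsf F}f,$$

*and (F) is needed at most once, as the last step of a derivation.*

In particular, (M1)–(M4) and $\mathsf E$ are complete for expressions of the form $e0$, over every theory.

It is convenient to carry out the proof in an arbitrary model.

**Definition 3.3.** A *star algebra* is an $(S,\mathsf E)$-algebra $\mathbb A$ with a monoid structure and an element $a$ for each $a\in A$, such that (M1) holds and every *loop equation*

$$z=t(a_1u_1z,\dots,a_ru_rz,\ w_1,\dots,w_m)\qquad(u_i,w_j\in\mathbb A)$$

has exactly one solution. The $w_j$ are the *exits* of the equation. An element is *prefixed* if it has the form $au$ with $a\in A$. An element $c$ is *closed* if $c=c0$.

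Both $\mathtt{Exp}/{\equiv}$ and $\mathtt{Exp}/{\sim}$ are star algebras. We use the following consequences of the definition without comment.

- If $z$ solves a loop equation with exits $\vec w$, then $zx$ solves the same equation with exits $\vec wx$.
- If $c$ is closed, then $cx=c$, and $xc$ is closed, for every $x$.
- The solution of a loop equation with closed exits is closed.

An expression is *normal* if every body of every loop in it has the form $ae$. A normal expression has a value in each star algebra, which we denote by the expression itself.

**Lemma 3.4.** *Every expression is $\equiv$-equivalent to a normal expression of the form $s(1,a_1e_1,\dots,a_re_r)$, where $s$ is an $S$-term.*

## 4 Systems of Equations and Their Heads

Fix a star algebra $\mathbb A$. A *system* is a set $N$ of variables, some of which are designated *unknowns*. Each unknown $n$ has an equation

$$n=a_n\tau_n,\qquad a_n\in A,\quad \tau_n\in MN.$$

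When a system is given, the letters $X,W,I,D,Y$ denote finite sets of unknowns. A valuation $\varphi:N\to\mathbb A$ *solves* $X$ if $\varphi(n)=a_n\,\tau_n[\varphi]$ for every $n\in X$.

The relation $k\vdash_X h$ below records that, given the equations for $X$, one can write $h$ as a star expression followed by $k$.

**Definition 4.1.** Let $\vdash_X$ be the least relation on $MN$ closed under these rules.

- **(id)** $k\vdash_X k$.
- **(op)** If $k\vdash_X h_i$ for every $i$, then $k\vdash_X\sigma(\vec h)$.
- **(act)** $\tau_n\vdash_X n$ for $n\in X$.
- **(seq)** If $k\vdash_X g$ and $g\vdash_X h$, then $k\vdash_X h$.
- **(loop)** Let $h=t(n_1,\dots,n_r,h_1,\dots,h_m)$ with all $n_i\in X$. If $h\vdash_X\tau_{n_i}$ for every $i$ and $k\vdash_X h_j$ for every $j$, then $k\vdash_X h$.

We say that $k$ *heads* $X$ if $k\vdash_X\tau_n$ for every $n\in X$. A set is *headed* if some element of $MN$ heads it.

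**Example 4.2.** Over semilattices, the expression $(ab+c)^*$ corresponds to the equations

$$n_1=a\,n_2,\qquad n_2=b\,h,\qquad n_3=c\,h,\qquad\text{where }h=n_1+n_3+\checkmark.$$

By (id) and (act), $h$ heads $\{n_1,n_2,n_3\}$. By (loop) and (seq), so does the variable $\checkmark$.

A head is an arbitrary element of the free algebra. It need not be the right-hand side $\tau_n$ of any equation.

**Lemma 4.3.**

1. *If $k\vdash_X h$, then $h\in\langle k,X\rangle$. The converse holds when $k$ heads $X$.*
2. *If $k$ heads $W$, $g$ heads $I$, and $g\in\langle k,W\cup I\rangle$, then $k$ heads $W\cup I$.*

A headed set has at most one solution once the other variables have values. The same holds for its subsets, provided that the omitted unknowns have closed values. The reason is that a closed element ignores whatever follows it, and so can be placed inside the body of any loop.

**Lemma 4.4.** *Let $k$ head $X$.*

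1. *There are prefixed elements $u_n$, for $n\in X$, such that $\varphi(n)=u_n\,k[\varphi]$ whenever $\varphi$ solves $X$.*
2. *Let $D\subseteq X$. If $\varphi$ and $\psi$ solve $D$, agree outside $D$, and take closed values on $X\setminus D$, then $\varphi=\psi$.*

**The System of Behaviours.** Put $\mathbb B=\mathtt{Exp}/{\sim}$ and $N=\{\checkmark\}+A\times\mathbb B$. Since $\sim$ is compatible, $\ell$ induces a map $\delta:\mathbb B\to MN$. It preserves the operations of $S$ and satisfies

$$\delta(1)=\checkmark,\qquad \delta(ab)=(a,b)\quad(a\in A,\ b\in\mathbb B).$$

The *system of behaviours* has the pairs $n=(a,b)$ as its unknowns, with $a_n=a$ and $\tau_n=\delta(b)$.

**Lemma 4.5.** *For every normal expression $e$ and every $b\in\mathbb B$, there is a finite set $X$ of unknowns in the system of behaviours such that:*

1. *$\delta(b)$ heads $X$, and $\delta(eb)\in\langle\delta(b),X\rangle$;*
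2. *$\delta(eb)[\varphi]=e\cdot\delta(b)[\varphi]$ whenever $\varphi:N\to\mathbb A$ solves $X$.*

Completeness therefore reduces to showing that headed sets have solutions.

## 5 Solving Headed Systems

Let $\mathcal V$ be either $\mathbb A$ or the set $\mathbb A0$ of closed elements. Say that $X$ is *solvable in* $\mathcal V$ if every map $N\setminus X\to\mathcal V$ extends to a map $N\to\mathcal V$ that solves $X$.

We prove solvability by induction on $|X|$. The following lemma supplies the two smaller sets to which the induction hypothesis is applied.

**Lemma 5.1 (Splitting).** *Let $X$ be headed, with $|X|\ge2$. Then there are proper subsets $W,I\subsetneq X$ and elements $k,g\in MN$ such that:*

1. *$X=W\cup I$;*
2. *$k$ heads $W$, $g$ heads $I$, and $g\in\langle k,X\rangle$;*
3. *$W\cap I=\emptyset$ or $g\notin\langle k,W\rangle$.*

The third property is used only in Section 6. The next lemma allows some parameters of a solvable set to depend on the value of its own head.

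**Lemma 5.2 (Feedback).** *Let $k$ head $W$, and let $W$ be solvable in $\mathcal V$. Let $Y$ be disjoint from $W$, and let $y_n$ be prefixed for each $n\in Y$. Then every map $\rho:N\setminus(W\cup Y)\to\mathcal V$ extends to a map $\alpha:N\to\mathcal V$ that solves $W$ and satisfies*

$$\alpha(n)=y_n\,k[\alpha]\qquad(n\in Y).$$

Given a splitting, we feed a loop for $I$ back into the solution for $W$. This yields solutions of $W$ and of $I$ that agree outside $W\cap I$. The intersection need not be headed, but Lemma 4.4(2) applies to it when the values are closed.

**Theorem 5.3.** *In every star algebra, every headed set is solvable in the closed elements.*

**Corollary 5.4.** *Let $e\sim f$ be normal expressions. In every star algebra, $ec=fc$ for every closed element $c$.*

*Proof.* Apply Lemma 4.5 to $e$ and to $f$, with $b=1$, and let $X$ be the union of the two sets obtained. By Lemma 4.3(2), $\checkmark$ heads $X$. Theorem 5.3 gives a solution $\varphi$ of $X$ with $\varphi(\checkmark)=c$. Since $e$ and $f$ are equal in $\mathbb B$,

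$$ec=\delta(e)[\varphi]=\delta(f)[\varphi]=fc.\qquad\square$$

*Proof of Theorem 3.2.* By Lemma 3.4, there are normal expressions $e'\equiv e$ and $f'\equiv f$. Soundness gives $e'\sim f'$. Corollary 5.4, applied in $\mathtt{Exp}/{\equiv}$ with $c=g0$, yields $e\,g0\equiv f\,g0$. Taking for $g$ an action that occurs in neither $e$ nor $f$, we obtain $e\equiv_{\mathsf F}f$. The converse is Theorem 3.1. $\square$

## 6 Sharp and Symmetric Theories

We now give conditions under which the two changes to $\mathsf E^*$ are unnecessary.

**Removing the Freshness Rule.** Closed values are not needed if the equations for $W\cap I$ mention only variables in $W$. The following property of free algebras guarantees this.

**Definition 6.1.** A theory is *sharp* if

$$\langle k,W\rangle\cap\langle g,X\rangle\subseteq MW$$

whenever $W\subseteq X\subseteq N$, $\ k\in MN\setminus MX$, and $g\in\langle k,X\rangle\setminus\langle k,W\rangle$.

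**Theorem 6.2.** *Over a sharp theory, every headed set is solvable in every star algebra. Hence behaviourally equivalent normal expressions have the same value in every star algebra, and $e\sim f$ if and only if $e\equiv f$.*

**Proposition 6.3.** *The theories of semilattices, monoids, commutative monoids, and pointed convex algebras are sharp. So is every theory without equations.*

**Example 6.4.** Guarded semilattices with two atomic tests are not sharp. Write their free elements as pairs, and take $N=\{y,z\}$, $X=\{y\}$, $W=\emptyset$, $k=(z,y)$, and $g=(y,y)$. Then $(0,y)$ lies in $\langle k,W\rangle\cap\langle g,X\rangle$ but not in $MW$.

**Returning to the Unary Star.** Suppose that $S$ consists of constants and binary operations. Theorem 3.2 proves every equivalence between expressions of the unary fragment, but the derivation may pass through other loops.

The system $\mathsf E^*$ of [12] stays within the unary fragment. It consists of $\mathsf E$, (M1), the equations

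$$\tau(e,1)^{(\sigma)}=\tau(e,0)^{(\sigma)},$$

and, for guarded $e$,

$$e^{(\sigma)}=\sigma(ee^{(\sigma)},1),\qquad\qquad \frac{g=\sigma(eg,f)}{g=e^{(\sigma)}f}.$$

Here actions and constants of $S$ are guarded, $\sigma(e,f)$ is guarded if both arguments are, and $ef$ is guarded if either factor is. We count right distributivity as part of $\mathsf E^*$; in [12] it is stated as a property of the translation into process terms.

The theory is *skew-associative* if for all binary $\sigma,\tau$ there are binary $\sigma',\tau'$ with $\sigma(x,\tau(y,z))=\tau'(\sigma'(x,y),z)$.

**Definition 6.5.** A skew-associative theory is *symmetric* if every binary $\sigma$ has a binary $\sigma'$ with $\sigma(x,y)=\sigma'(y,x)$, and some binary $\sigma$ satisfies $\sigma(x,0)=x$.

Semilattices, guarded semilattices, commutative monoids, and pointed convex algebras are symmetric.

**Theorem 6.6.** *For a symmetric theory, $\mathsf E^*$ with (F) is complete for behavioural equivalence on the unary fragment. If the theory is also sharp, then $\mathsf E^*$ alone is complete.*

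## 7 Related Work

Star fragments and the problem of axiomatising them uniformly are due to Schmid, Różowski, Silva, and Rot [12]. Their completeness theorem concerns the calculus with unrestricted recursion, in which every finite guarded system has a solution.

The closest general result is that of Kappé and Schmid [7]. It extends the theorem of Grabmayer and Fokkink on $1$-free expressions [6] and the theorem of Kappé, Schmid, and Silva on skip-free GKAT [8]. Stars indexed by terms already appear in [7]. The proof there uses supports and malleability to transfer a theorem about transition graphs. We work directly in the free algebra, so neither assumption is needed. Nor do we require $M$ to preserve weak pullbacks.

The strategy of solving the bisimulation collapse comes from [6]; Zhang and Liu [15] give another treatment of the $1$-free case. In the presence of $1$, Grabmayer [5] shows that the components which resist collapse can be brought into a two-part shape called a twin-crystal. Lemma 5.1 can be viewed as an algebraic counterpart of that observation, although its proof is independent. The semilattice case of Theorem 6.6 is Grabmayer's theorem. The contribution here is the theorem for all theories, rather than any single instance.

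Lemma 5.2 is a restricted form of Bekić's elimination principle [3]. Replacing a variable by a fresh constant, as (F) does, is a standard device for which we claim no novelty. The return values of probabilistic GKAT [10] behave like our closed elements, and Fokkink [4] axiomatised loops that never terminate.

Aceto and Fokkink's multi-exit iteration [1] is a different operator from ours. Its exits are spread along a cycle, whereas all exits of $t^*$ occur at its initial branching. Van Koevering, Silva, Zhang, and Kappé [14] prove completeness for an extension of GKAT with non-local control flow, using goto statements to represent automata.

## 8 Future Work

We have given a sound and complete axiomatisation of star expressions for every finitary algebraic theory with a deadlock constant.

By Theorem 3.2, the system without (F) is complete exactly when (F) is admissible in it. Sharpness is sufficient for this, but we have no necessary and sufficient condition on the theory. It also remains to determine which theories beyond the symmetric ones allow derivations to stay within the unary fragment. Finally, our results concern behavioural equivalence, and we would like to know whether the splitting lemma is useful for coarser equivalences.

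## References

[1] L. Aceto and W. Fokkink. An equational axiomatization for multi-exit iteration. *Information and Computation* 137, 1997.

[2] P. Aczel and N. Mendler. A final coalgebra theorem. *Category Theory and Computer Science*, 1989.

[3] H. Bekić. Definable operations in general algebras, and the theory of automata and flowcharts. In LNCS 177, 1984.

[4] W. Fokkink. Axiomatizations for the perpetual loop in process algebra. *ICALP*, 1997.

[5] C. Grabmayer. Milner's proof system for regular expressions modulo bisimilarity is complete. *LICS*, 2022. arXiv:2209.12188.

[6] C. Grabmayer and W. Fokkink. A complete proof system for 1-free regular expressions modulo bisimilarity. *LICS*, 2020. arXiv:2004.12740.

[7] T. Kappé and T. Schmid. A general completeness theorem for skip-free star algebras. 2025. arXiv:2501.15325.

[8] T. Kappé, T. Schmid, and A. Silva. A complete inference system for skip-free guarded Kleene algebra with tests. *ESOP*, 2023. arXiv:2301.11301.

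[9] R. Milner. A complete inference system for a class of regular behaviours. *Journal of Computer and System Sciences* 28, 1984.

[10] W. Różowski, T. Kappé, D. Kozen, T. Schmid, and A. Silva. Probabilistic guarded KAT modulo bisimilarity: Completeness and complexity. *ICALP*, 2023.

[11] A. Salomaa. Two complete axiom systems for the algebra of regular events. *Journal of the ACM* 13, 1966.

[12] T. Schmid, W. Różowski, A. Silva, and J. Rot. Processes parametrised by an algebraic theory. 2022. arXiv:2202.06901.

[13] S. Smolka, N. Foster, J. Hsu, T. Kappé, D. Kozen, and A. Silva. Guarded Kleene algebra with tests: Verification of uninterpreted programs in nearly linear time. *POPL*, 2020.

[14] S. Van Koevering, A. Silva, C. Zhang, and T. Kappé. CFGKAT: A complete calculus for non-local control flow. 2026. arXiv:2611.14201.

[15] Y. Zhang and X. Liu. Image reflection on process graphs. 2023. arXiv:2311.01222.

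## A Proofs from Section 3

**Proof of Theorem 3.1.** Let $\approx$ be the least congruence that contains $\sim$ and satisfies $\mathsf E$ and (M1)–(M4). Write $[e]$ for the $\approx$-class of $e$, and $\bar\ell(e)$ for $\ell(e)$ with expressions replaced by their classes. We show by induction on derivations that $e\approx f$ implies $\bar\ell(e)=\bar\ell(f)$.

- For pairs in $\sim$, this holds because $\sim$ is compatible and contained in $\approx$. Symmetry and transitivity are immediate.
- Instances of $\mathsf E$ and congruence for $\sigma$ hold because $\bar\ell$ is an $S$-homomorphism into an $(S,\mathsf E)$-algebra.
- The element $\bar\ell(ef)$ is obtained from $\bar\ell(e)$ by the substitution $\checkmark\mapsto\bar\ell(f)$, $(a,[e'])\mapsto(a,[e'f])$. It depends only on $\bar\ell(e)$, $\bar\ell(f)$, and $[f]$, which gives congruence for products. The same formula gives (M1).
- For $L=t^*(\vec e;\vec f)$, the element $\bar\ell(L)$ is determined by $t$, the $\bar\ell(e_i)$, the $\bar\ell(f_j)$, and $[L]$. This gives congruence for loops.
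- Let $L$ and $L'$ be the two sides of (M2). Then $\ell(L)=t'(\ell(\vec g)\triangleleft(0,L),\ell(\vec f))$, and $\ell(L')$ is the same with $L'$ in place of $L$. These agree modulo $\approx$ because $L\approx L'$.
- For $L$ as in (M3) and any $g$, we have
$$\bar\ell(L)=t\big((a_i,[e_iL])_i,\ \bar\ell(\vec f)\big),\qquad \bar\ell\big(t((a_ie_ig)_i,\vec f)\big)=t\big((a_i,[e_ig])_i,\ \bar\ell(\vec f)\big).$$
Taking $g=L$ gives (M3). For (M4), the induction hypothesis identifies $\bar\ell(g)$ with the second element, and this equals the first because $g\approx L$.

Thus $\approx$ is compatible, and so equals $\sim$.

For (F), let $U$ be the set of expressions in which $a$ does not occur. It is a subcoalgebra of $\mathtt{Exp}$. Put $\mathbb B=\mathtt{Exp}/{\sim}$, let $\delta$ be the map induced by $\ell$ on $\mathbb B$, and let $q(g)\in\mathbb B$ be the class of $g\,a0$, for $g\in U$.

Then $\delta(q(g))$ is obtained from $\ell(g)$ in two steps. First apply $q$ to the expressions in $\ell(g)$. Then apply the map

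$$\{\checkmark\}+(A\setminus\{a\})\times\mathbb B\longrightarrow\{\checkmark\}+A\times\mathbb B$$

that sends $\checkmark$ to $(a,0)$ and fixes the pairs. This map is injective, and $M$ preserves injections. So if $q(g)=q(g')$, the results already agree after the first step. Hence the kernel of $q$, extended by equality outside $U$, is compatible and is contained in $\sim$. $\square$

**Proof of Lemma 3.4.** Call a normal expression of the stated form an *expansion*. We argue by induction on the expression.

The cases $1$ and $a\equiv a1$ are immediate. For $\sigma(\vec e)$, apply $\sigma$ to expansions of the arguments.

If $e\equiv s(1,(a_ie_i)_i)$ and $f'$ is an expansion of $f$, then $ef\equiv s(f',(a_i(e_if'))_i)$, which is an expansion.

For a loop, replace the exits by expansions $\vec f'$. Replace the bodies by expansions $s_i(1,\vec g)$ over a common list $\vec g=(a_je_j)_j$. By (M2), the loop is equivalent to the normal expression $L'=(t')^*(\vec g;\vec f')$. By (M3), this is equivalent to the expansion $t'((a_j(e_jL'))_j,\vec f')$. $\square$

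## B Proofs from Section 4

**Proof of Lemma 4.3.** (1) The first claim follows by induction on derivations. For (seq), note that $g\in\langle k,X\rangle$ implies $\langle g,X\rangle\subseteq\langle k,X\rangle$. For (loop), the $n_i$ lie in $X$ and the $h_j$ lie in $\langle k,X\rangle$. The other rules are immediate.

If $k$ heads $X$, then (act) and (seq) give $k\vdash_X n$ for every $n\in X$. The converse now follows from (id) and (op).

(2) The relation $\vdash_X$ grows with $X$, so we may work with $\vdash_{W\cup I}$ throughout. Write $g=t(\vec n,k,\vec m)$, with $\vec n$ in $I$ and $\vec m$ in $W$. We have $g\vdash\tau_{n_i}$, $k\vdash k$, and $k\vdash m_j$, so (loop) gives $k\vdash g$. By (seq), $k\vdash\tau_n$ for every $n\in I$. For $n\in W$ this holds by assumption. $\square$

**Proof of Lemma 4.4.** Fix $D\subseteq X$ and closed elements $c_n$ for $n\in X\setminus D$. Let $\Phi$ be the set of valuations that solve $D$ and take the value $c_n$ at each $n\in X\setminus D$.

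*Claim.* If $p\vdash_X h$, then there is $u\in\mathbb A$ such that $h[\varphi]=u\,p[\varphi]$ for all $\varphi\in\Phi$.

We use induction on the derivation. For (id), take $1$. For (op) and (seq), combine the elements given by the premises using $\sigma$ and multiplication, respectively. For (act), take $a_n$ if $n\in D$, and $c_n$ otherwise.

For (loop), let $h=t(\vec n,\vec h)$. The premises give elements $u_i$ and $w_j$ such that

$$\tau_{n_i}[\varphi]=u_i\,h[\varphi],\qquad h_j[\varphi]=w_j\,p[\varphi]\qquad(\varphi\in\Phi).$$

If $n_i\in D$, then $\varphi(n_i)=a_{n_i}u_i\,h[\varphi]$. Otherwise, $\varphi(n_i)=c_{n_i}=c_{n_i}\,p[\varphi]$. So $h[\varphi]$ solves a loop equation whose exits are the elements $w_j\,p[\varphi]$ and, for $n_i\notin D$, the elements $c_{n_i}\,p[\varphi]$. Let $u$ solve the same equation with exits $w_j$ and $c_{n_i}$. Then $u$ does not depend on $\varphi$, and uniqueness gives $h[\varphi]=u\,p[\varphi]$. This proves the claim.

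Applying the claim to $k\vdash_X\tau_n$ and multiplying by $a_n$, we obtain prefixed elements $u_n$ with

$$\varphi(n)=u_n\,k[\varphi]\qquad(n\in D,\ \varphi\in\Phi).$$

Part (1) is the case $D=X$.

For (2), choose $c_n=\varphi(n)$, so that $\varphi,\psi\in\Phi$. Write $k=t(\vec n,\vec m)$, with $\vec n$ in $D$ and $\vec m$ outside $D$. Both $k[\varphi]$ and $k[\psi]$ solve the loop equation $z=t((u_{n_i}z)_i,\varphi(\vec m))$. They are therefore equal, and so $\varphi$ and $\psi$ agree on $D$. $\square$

**Proof of Lemma 4.5.** We use induction on $e$, for all $b$ simultaneously. By Lemma 4.3(2), a finite union of sets with a common head has that head.

- For $1$, take $X=\emptyset$.
- For $a$, take $X=\{(a,b)\}$. It is headed by $\delta(b)$ by (id), and (2) is its equation.
- For $\sigma(\vec e)$, take the union of the sets for the pairs $(e_i,b)$. Both properties follow because $\delta$ preserves $\sigma$ and multiplication distributes on the right.
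- For $ef$, let $W$ be the set for $(f,b)$ and $I$ the set for $(e,fb)$. The head $\delta(fb)$ of $I$ lies in $\langle\delta(b),W\rangle$, so Lemma 4.3(2) gives (1) for $W\cup I$. If $\varphi$ solves $W\cup I$, then
$$\delta(efb)[\varphi]=e\cdot\delta(fb)[\varphi]=ef\cdot\delta(b)[\varphi].$$

Finally, let $L=t^*(a_1e_1,\dots,a_re_r;\vec f)$ and put $d=Lb\in\mathbb B$. Let $W$ be the union of the sets for the pairs $(f_j,b)$. Let $I$ be the union of the sets for the pairs $(e_i,d)$, together with the unknowns $n_i=(a_i,e_id)$.

Then $\delta(b)$ heads $W$. Since $\tau_{n_i}=\delta(e_id)$, the induction hypothesis and Lemma 4.3(1) show that $\delta(d)$ heads $I$. Unfolding $L$ in $\mathbb B$ gives

$$\delta(d)=t\big(n_1,\dots,n_r,\ \delta(f_1b),\dots,\delta(f_mb)\big)\in\langle\delta(b),W\cup I\rangle.$$

Lemma 4.3(2) now gives (1) for $W\cup I$. If $\varphi$ solves $W\cup I$, then by the induction hypothesis

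$$\delta(d)[\varphi]=t\big((a_ie_i\cdot\delta(d)[\varphi])_i,\ (f_j\cdot\delta(b)[\varphi])_j\big).$$

The unique solution of this loop equation is $L\cdot\delta(b)[\varphi]$, which proves (2). $\square$

## C Proofs from Section 5

From now on, a set of variables in an argument position stands for a tuple listing it. If the set is infinite, we list only a finite subset containing the variables that occur. Given a family $(u_n)$ and a valuation $\varphi$, we write $u_W$, $u_Wz$, and $\varphi_W$ for the tuples with entries $u_n$, $u_nz$, and $\varphi(n)$, for $n\in W$.

**Proof of Lemma 5.1.** Suppose that no splitting with properties (1)–(3) exists. Every $h\in MN$ heads the empty set, so we can choose a set $W(h)$ that is maximal among the proper subsets of $X$ headed by $h$. Put

$$R(h)=\langle h,W(h)\rangle.$$

*Claim 1.* If $n\in X$ and $\tau_n\in R(h)$, then $n\in W(h)$.

The element $\tau_n$ heads $\{n\}$, so $h$ heads $W(h)\cup\{n\}$ by Lemma 4.3(2). If $n\notin W(h)$, maximality forces this union to be $X$. Since $|X|\ge2$, the disjoint sets $W(h)$ and $\{n\}$, with heads $h$ and $\tau_n$, then form a splitting. This is a contradiction.

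*Claim 2.* If $p\vdash_X q$ and $p\in R(h)$, then $q\in R(h)$.

We use induction on the derivation, for all $h$ simultaneously. The cases (id), (op), and (seq) are immediate, and (act) is Claim 1.

For (loop), let $q=t(\vec n,\vec q)$, with premises $q\vdash_X\tau_{n_i}$ and $p\vdash_X q_j$. Since $q\in R(q)$, the induction hypothesis gives $\tau_{n_i}\in R(q)$. Hence $n_i\in W(q)$ by Claim 1. The induction hypothesis also gives $q_j\in R(h)$. Therefore

$$q\in\langle h,W(h)\cup W(q)\rangle,$$

and $h$ heads $W(h)\cup W(q)$ by Lemma 4.3(2).

Suppose that $q\notin R(h)$. Then $W(q)\not\subseteq W(h)$, so maximality forces $W(h)\cup W(q)=X$. These two sets, with heads $h$ and $q$, form a splitting, because $q\notin\langle h,W(h)\rangle$. This contradiction proves Claim 2.

Now let $h$ head $X$. Claim 2 gives $\tau_n\in R(h)$ for every $n\in X$. By Claim 1, $W(h)=X$, contradicting the choice of $W(h)$ as a proper subset. $\square$

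**Proof of Lemma 5.2.** Take elements $u_n$ for $k$ and $W$ from Lemma 4.4(1). Put $Z=N\setminus(W\cup Y)$ and write $k=t(W,Y,Z)$. Let $K$ solve the loop equation

$$K=t(u_WK,\ y_YK,\ \rho_Z).$$

If $\rho$ has closed values, then $K$ is closed. So in either case each $y_nK$ lies in $\mathcal V$.

Since $W$ is solvable, there is $\alpha:N\to\mathcal V$ that solves $W$, extends $\rho$, and satisfies $\alpha_Y=y_YK$. Both $k[\alpha]$ and $K$ solve

$$z=t(u_Wz,\ y_YK,\ \rho_Z),$$

in which the elements $y_nK$ are now exits. Hence $k[\alpha]=K$. $\square$

**Proof of Theorem 5.3.** We use induction on $|X|$. Put $Z=N\setminus X$, and let $\rho:Z\to\mathbb A0$ be given.

The empty case is trivial. If $X=\{n\}$, write $\tau_n=t(n,Z)$, solve $z=t(a_nz,\rho_Z)$, and give $n$ the closed value $a_nz$.

Otherwise, take $W,I,k,g$ from Lemma 5.1, and put

$$Y=I\setminus W,\qquad D=W\cap I.$$

By the induction hypothesis, $W$ and $I$ are solvable in $\mathbb A0$. Lemma 4.4(1) gives prefixed elements $u_n$ for $k$ and $W$, and $v_n$ for $g$ and $I$.

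Write $g=s(I,\,W\setminus I,\,Z)$, and let $G$ solve the loop equation

$$G=s(v_IG,\ u_{W\setminus I},\ \rho_Z).$$

Apply Lemma 5.2 with $y_n=v_nG$. We obtain $\alpha:N\to\mathbb A0$ that extends $\rho$ and solves $W$. With $K=k[\alpha]$, it satisfies

$$\alpha_W=u_WK,\qquad \alpha_Y=v_YGK.\tag{1}$$

Since $I$ is solvable, there is also $\beta:N\to\mathbb A0$ that solves $I$ and agrees with $\alpha$ outside $I$. It satisfies

$$\beta_I=v_I\,g[\beta].\tag{2}$$

Consider the loop equation

$$z=s(v_Iz,\ \alpha_{W\setminus I},\ \rho_Z).$$

By (2), $g[\beta]$ solves it. So does $GK$: multiply the equation for $G$ on the right by $K$, and use (1) and the fact that $\rho$ has closed values. Hence $g[\beta]=GK$, and (1) and (2) give $\beta_Y=\alpha_Y$.

Thus $\alpha$ and $\beta$ agree outside $D$. Both solve $D$, and both have closed values. Lemma 4.4(2), applied to $D\subseteq I$, gives $\alpha=\beta$. This valuation solves $W\cup I=X$. $\square$

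## D Proofs from Section 6

**Proof of Theorem 6.2.** We use induction on $|X|$, now with an arbitrary map $\rho:N\setminus X\to\mathbb A$. For $|X|\le1$, the construction in Theorem 5.3 applies. Otherwise, take $W,I,k,g,Y,D,u_n,v_n$ as in that proof. By the induction hypothesis, $W$ and $I$ are solvable in $\mathbb A$.

Suppose first that $k\in MX$. Then $g\in MX$, and Lemma 4.3(1) gives $\tau_n\in MX$ for every $n\in X$. The equations for $X$ do not depend on $\rho$, so Theorem 5.3 supplies a solution.

Now suppose that $k\notin MX$. Since $g\in\langle k,X\rangle$, we can write $g=s(I,\,W\setminus I,\,k)$. Let $G$ solve

$$G=s(v_IG,\ u_{W\setminus I},\ 1).$$

Construct $\alpha$, $K$, and $\beta$ from this $G$ as before, with $\mathcal V=\mathbb A$. Then $\alpha$ solves $W$, $\beta$ solves $I$, they agree outside $I$, and (1) and (2) hold.

*The valuations agree on $D$.* If $D\ne\emptyset$, then $g\notin\langle k,W\rangle$ by Lemma 5.1(3). For $n\in D$, Lemma 4.3(1) and sharpness give

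$$\tau_n\in\langle k,W\rangle\cap\langle g,X\rangle\subseteq MW.$$

So $\alpha$ and $\beta$ still solve $D$ after their values on $Y=I\setminus D$ are changed to $0$. Lemma 4.4(2) applies to the changed valuations and gives $\alpha_D=\beta_D$.

*The valuations agree on $Y$.* They now agree outside $Y$. Write $k=t(Y,N\setminus Y)$. By (1) and (2),

$$K=t(v_YGK,\ \alpha_{N\setminus Y}),\qquad k[\beta]=t(v_Y\,g[\beta],\ \alpha_{N\setminus Y}).$$

Consequently, both $GK$ and $g[\beta]$ solve the loop equation

$$z=s\big(v_Iz,\ \alpha_{W\setminus I},\ t(v_Yz,\alpha_{N\setminus Y})\big).$$

Hence $GK=g[\beta]$ and $\alpha_Y=\beta_Y$. So $\alpha=\beta$ solves $X$.

For the remaining assertions, repeat the proof of Corollary 5.4 with $\varphi(\checkmark)=1$, and then use Lemma 3.4 and soundness. $\square$

**Proof of Proposition 6.3.** Take $W,X,k,g$ as in Definition 6.1, and let $p\in\langle k,W\rangle\cap\langle g,X\rangle$.

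For semilattices, suppose that $p\notin MW$. Then $p=k\cup W'$ for some $W'\subseteq W$, so $p$ contains a variable $z\notin X$. Since $p\in\langle g,X\rangle$, we have $z\in g\subseteq p$. Since $g\in\langle k,X\rangle$, it follows that $k\subseteq g$. Thus $k\subseteq g\subseteq k\cup W'$, which puts $g$ in $\langle k,W\rangle$, a contradiction.

Each of the other theories has the following two properties.

(a) *Equal terms contain the same variables.* This holds because it holds for the defining equations. For convex algebras we omit the projections $+_0$ and $+_1$ from the signature, which changes neither $M$ nor the generated subalgebras.

(b) *If $k\notin MX$, then $k$ and $X$ freely generate $\langle k,X\rangle$.* For multisets and distributions, the weight of a variable of $k$ outside $X$ determines the coefficient of $k$, and subtraction determines the other coefficients. For lists, the first letter outside $X$ locates the first occurrence of $k$, and the rest of the list is decoded inductively. Without equations, (b) follows by induction on terms, since $k$ is neither a term over $X$ nor a proper subterm of itself.

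Write $g=s(k,X)$ and $p=t(g,X)=t'(k,W)$. By (b), the equation

$$t(s(v,X),X)=t'(v,W)$$

holds for a new variable $v$. If the first variable of $t$ occurred in $t$, then by (a) the term $s$ would contain only $v$ and variables in $W$. This would give $g\in\langle k,W\rangle$. So that variable does not occur. By (a), $v$ then does not occur in $t'$, and $p\in MW$. $\square$

**Proof of Theorem 6.6.** Regard an $S$-term as a binary tree. Modulo $\mathsf E$, symmetry lets us swap two subtrees and rotate in one direction, at the cost of changing operation symbols. Swaps and this rotation yield the opposite rotation. A term can therefore be rearranged into any binary tree with the same multiset of leaves. The unit law also lets us add leaves $0$. This has two consequences.

(a) Every term $t(\vec x,\vec y)$ equals a term $\sigma(s(\vec x),s'(\vec y))$.

(b) If $y$ occurs exactly once in $s(y,\vec x)$, then $s$ equals a term $\tau(s'(\vec x),y)$.

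Let $\mathbb A$ be the unary fragment modulo $\mathsf E^*$. By (a) and right distributivity, every loop equation in $\mathbb A$ can be written as $z=\sigma(ez,f)$ with $e$ guarded. The unfolding axiom shows that $e^{(\sigma)}f$ solves it, and the fixed-point rule shows that no other element does. So $\mathbb A$ is a star algebra.

We claim that every $e$ in the unary fragment is behaviourally equivalent to an expansion whose value in $\mathbb A$ is the class of $e$. Follow the proof of Lemma 3.4. Each step preserves behaviour by Theorem 3.1. The steps that use congruence, (M1), and (M3) also preserve values in $\mathbb A$.

It remains to check the use of (M2) on a loop $s(1,\vec g)^{(\sigma)}$, where the $g_i$ are prefixed. By (b) and the axiom $\tau(e,1)^{(\sigma)}=\tau(e,0)^{(\sigma)}$, we can replace the displayed occurrences of $1$ by $0$, one at a time. Thus, in $\mathbb A$,

$$s(1,\vec g)^{(\sigma)}=s(0,\vec g)^{(\sigma)}.$$

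The body on the right is guarded, so this element solves $z=\sigma(s(0,\vec gz),1)$. It is therefore the value of the normal loop produced by (M2). This proves the claim.

Now let $e\sim f$ belong to the unary fragment. The claim and Corollary 5.4 give $\mathsf E^*\vdash e\,a0=f\,a0$ for a fresh action $a$, and (F) yields $e=f$. If the theory is sharp, the claim and Theorem 6.2 give $\mathsf E^*\vdash e=f$ directly. $\square$
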